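\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\QED}{\hfill{\bf Q.E.D.}\par\medskip}

\title{\Large\bf Conformally flat Einstein-like manifolds as quadric
sections of the light cone, and a short proof of the classification of
conformally flat $\cP$-spaces in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ivanov and Petrova which describe
the locally conformally flat $4$-manifolds that are $\cP$-spaces or belong to
Gray's class $\cQ$. In a conformally flat chart the equation of the class
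$\cQ$ is linear, and its solutions are the sections of the light cone by
quadrics. All the normal forms are then read off from one characteristic
polynomial. The St\"ackel system is not needed, and the argument works in
every dimension $n\ge3$. It also supplies a family of metrics which a sign
restriction excludes from the original list.
\\[3mm]
{\bf Running title:} Einstein-like manifolds and quadrics
\\[1mm]
{\bf MS Classification:} 53B20; 53C18; 53C25
\end{abstract}

\section{Introduction}

The covariant derivative of the Ricci tensor $\rho$ of a Riemannian
$n$-manifold has three irreducible components, which A.~Gray \cite{Gr} used to
define classes of Einstein-like manifolds. One component is determined by the
scalar curvature $s$. If the other two vanish, the manifold is called a
{\em $\cQ$-space}. The condition is
\begin{equation}\label{gray}
\nabla\Bigl(\rho-\frac{s}{2n-2}\,g\Bigr)=\frac{n-2}{2(n+2)(n-1)}\,ds\odot g ,
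\end{equation}
where $(\lambda\odot g)(X,Y,Z)$ is the cyclic sum of $\lambda(X)g(Y,Z)$.
Examples are given in \cite[Chapter 16]{Be}, and J.~Berndt \cite{B} settled
the case $n=3$. A second class, introduced by J.~Berndt and L.~Vanhecke
\cite{BV} and classified by them for $n\le3$, consists of the
{\em $\cP$-spaces}: along each geodesic, the Jacobi operators are diagonal in
some parallel orthonormal frame.

S.~Ivanov and I.~Petrova \cite{IP} determined the locally conformally flat
members of both classes for $n=4$. Their proof separates five patterns of
multiplicities of the Ricci eigenvalues. One pattern requires the integration
of two overdetermined systems on a surface. Another leads to the St\"ackel
system, whose ten families of solutions are extracted from the work of
L.~P.~Eisenhart \cite{Ei} and then tested against the curvature conditions. We
know of no other proof of their theorem on $\cP$-spaces.

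The proof given here has three steps. Linear algebra shows that a conformally
flat $\cP$-space is, locally, a $\cQ$-space or a warped product over an
interval. For $g=|dy|^2/q$, equation (\ref{gray}) is linear in $q$, and its
solutions correspond to quadratic forms on Minkowski space. The characteristic
polynomial of such a form gives the metric, with all multiplicities treated at
once.

Several ingredients have earlier sources. The first test vectors in
Proposition~\ref{alg} are a special case of those in \cite{IP}. The light cone
model goes back to Darboux and Brinkmann \cite{Bri}, and our coordinates are
the classical cyclidic ones \cite{Bo}. Lemma~\ref{quadric} solves by hand a
flat first BGG equation; see \cite{CGH} for the general theory. Equation
(\ref{dL}) is Sinyukov's equation for geodesically equivalent metrics, and the
shape of (\ref{model}) is due to Levi-Civita \cite{LC}. S.~Formella
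\cite{F1,F2} had already studied the local structure of $\cQ$-spaces through
geodesic mappings, and we claim no novelty for the normal form itself. For
metrics of this shape see also \cite{SS}, and \cite{BKM} for polynomials of
lower degree, which give constant curvature. The use of a constant
characteristic polynomial, with the eigenvalues of the curvature split into
moving and fixed ones, follows R.~Bryant's treatment of Bochner--K\"ahler
metrics \cite{Bry}. None of the results of these papers is assumed below.

One formula covers most of the list. Let $n=m+d_1+\dots+d_r$ with $m,r\ge0$
and $d_k\ge1$. Take a real polynomial $P$ of degree $m+2$, distinct real roots
$c_1,\dots,c_r$ of $P$ (not necessarily simple, and not necessarily all of
them), and constants $\kappa_k\ne0$. Let $h_k$ be a $d_k$-dimensional
Riemannian metric of constant curvature
\[
K_k=-\tfrac14\kappa_kP'(c_k),
\]
this condition being void if $d_k=1$. Put $p(z)=\prod_{i=1}^m(z-x_i)$, so that
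$p'(x_i)=\prod_{j\ne i}(x_i-x_j)$. A {\em model metric of type
$(m;d_1,\dots,d_r)$} is
\begin{equation}\label{model}
g=\sum_{i=1}^m\frac{p'(x_i)}{P(x_i)}\,dx_i^2+\sum_{k=1}^r\kappa_k\,p(c_k)\,h_k ,
\end{equation}
on a domain where all the coefficients are finite and positive. We keep the
numbering of the cases used in \cite{IP}.

\begin{thm}\label{main}
In a locally conformally flat $\cP$-space of dimension $4$, each point of an
open dense subset has a neighbourhood on which the metric is one of the
following:
\par I) a metric of constant curvature;
\par II) a product of two surfaces of constant curvatures $K$ and $-K$;
\par III$_1$) $dt^2+f(t)^2h$, where $h$ is a $3$-dimensional metric of
constant curvature $K$ and $f$ is any positive smooth function;
\par IV)--IX) a model metric (\ref{model}) with the data
\[
\begin{array}{c|cccccc}
 &IV&V&VI&VII&VIII&IX\\ \hline
m&1&2&1&4&3&2\\
(d_k)&(2,1)&(2)&(1,1,1)&\mbox{none}&(1)&(1,1)\\
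\deg P&3&4&3&6&5&4
\end{array}
\]
All these metrics are locally conformally flat $\cP$-spaces.
\end{thm}

\begin{thm}\label{second}
Locally conformally flat $\cQ$-spaces are $\cP$-spaces. In dimension $4$,
Theorem~\ref{main} holds for $\cQ$-spaces, in both directions, when III$_1$)
is replaced by
\par III$_2$) the metrics III$_1$) for which $F=1/f$ satisfies
$F''=2KF^3+cF$ with a constant $c$.
\end{thm}

\noindent{\bf Remarks.} {\bf 1.} At the end of Section 3 we convert IV)--IX)
into the formulas of \cite{IP}. The statements in the arXiv version of that
paper need four corrections.
\par a) In V), the equation for $\mu_y^2$ needs the minus sign which it
carries in the proof there.
\par b) In VI), the constants must be allowed to be negative. Otherwise the
list misses, for example, the metric
\begin{equation}\label{jac}
dt^2+\operatorname{sn}^2t\,dy_1^2+\operatorname{cn}^2t\,dy_2^2
+\operatorname{dn}^2t\,dy_3^2 ,
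\end{equation}
formed from the Jacobi elliptic functions of any modulus in $(0,1)$.
\par c) In VII)--IX), the differences $x_i-x_j$ must be taken with their
signs. In IX), the two warping coefficients should be taken in absolute value,
and the differential in the cyclic sum is $dx_3^2$.
\par d) In III$_2$), $F''$ should not be squared.

{\bf 2.} The proof gives the classification for every $n\ge3$. On an open
dense set, the locally conformally flat $\cQ$-spaces are the model metrics.
For $\cP$-spaces one adds the warped products of an interval with a space of
constant curvature.

\section{Preliminaries}

Throughout, $(M,g)$ is smooth and locally conformally flat, of dimension
$n\ge3$. We use $g$ to identify vectors with covectors, and symmetric forms
with operators. Let $S=\frac1{n-2}\bigl(\rho-\frac{s}{2n-2}g\bigr)$ be the
Schouten tensor. The Weyl and Cotton tensors vanish, that is,
\begin{equation}\label{curv}
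R(X,Y)Z=g(Y,Z)SX-g(X,Z)SY+S(Y,Z)X-S(X,Z)Y
\end{equation}
and $T(X,Y,Z)=(\nabla_XS)(Y,Z)$ is totally symmetric. Equation (\ref{gray})
says that
\begin{equation}\label{Q}
T=\lambda\odot g\quad\mbox{for some $1$-form }\lambda ,
\end{equation}
since a trace of (\ref{Q}) forces $(n+2)\lambda=d\operatorname{tr}S=ds/(2n-2)$.

For a unit vector $X$ and a symmetric form $D$, let $D^X$ be the restriction
of $D$ to $X^\perp$, regarded as an operator on $X^\perp$. By (\ref{curv}) the
Jacobi operator on $X^\perp$ is $S^X+S(X,X)\,\mathrm{Id}$. In a $\cP$-space it
commutes with its derivative along the geodesic, so
\begin{equation}\label{P}
[\,S^X,(\nabla_XS)^X\,]=0\quad\mbox{for all unit vectors }X .
\end{equation}
The classification will use only (\ref{P}), and in the converse we shall
exhibit the parallel frames. So the theorems also hold if (\ref{P}) is taken
as the definition of a $\cP$-space.

Recall that if $h$ has constant curvature $K$, then $g=dt^2+f(t)^2h$ is
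locally conformally flat, with
\begin{equation}\label{warp}
S=ug+v\,dt^2,\qquad 2u=\frac{K-f'^2}{f^2},\qquad 2u+v=-\frac{f''}{f}.
\end{equation}

Finally, for $\epsilon\ne0$ the metric (\ref{model}) is unchanged by the
substitution
\begin{equation}\label{aff}
x_i\mapsto\epsilon x_i+\delta,\quad c_k\mapsto\epsilon c_k+\delta,\quad
P(z)\mapsto\epsilon^{m+1}P\Bigl(\frac{z-\delta}{\epsilon}\Bigr),\quad
\kappa_k\mapsto\epsilon^{-m}\kappa_k .
\end{equation}
This divides the leading coefficient of $P$ by $\epsilon$, so that coefficient
can be given any non-zero value. By rescaling $h_k$ we can also arrange
$\kappa_k=\pm1$.

\section{Proof of Theorem \ref{main}}

We first solve (\ref{P}) at a point.

\begin{pr}\label{alg}
Suppose that (\ref{P}) holds at a point where $S$ is not a multiple of $g$.
Then at this point
\begin{equation}\label{T}
T=\lambda\odot g+\tau\,\xi\otimes\xi\otimes\xi
\end{equation}
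for a covector $\lambda$, a number $\tau$ and a unit vector $\xi$. If
$\tau\ne0$, then $S=ug+v\,\xi\otimes\xi$ for some numbers $u,v$.
\end{pr}
{\it Proof.} Let $e_1,\dots,e_n$ be an orthonormal basis with $Se_i=s_ie_i$.
Fix $k$, choose $l$ with $s_l\ne s_k$, and let $e$ be a unit eigenvector of
$S$ orthogonal to $e_k$ and $e_l$. Put
\[
X=\cos\theta\,e_l+\sin\theta\,e,\qquad Y=-\sin\theta\,e_l+\cos\theta\,e .
\]
Both $Y$ and $e_k$ are eigenvectors of $S^X$, and their eigenvalues differ for
$\theta$ near $\pi/2$. For such $\theta$, (\ref{P}) gives $T(X,Y,e_k)=0$.
Hence
\[
T(e,e,e_k)=T_{llk},\qquad T(e,e_l,e_k)=0 .
\]
In particular $\lambda_k=T_{iik}$ does not depend on $i\ne k$. Also
$T_{ijk}=0$ for distinct $i,j,k$: if $s_i=s_j=s_k$, take
$e=(e_i+e_j)/\sqrt2$, and otherwise take $l\in\{i,j\}$. Thus
$T=\lambda\odot g+\sum_i\tau_i\,e_i\otimes e_i\otimes e_i$ for some $\tau_i$.

Now let $X=\sum X_ie_i$ be any unit vector, $\pi$ the orthogonal projection
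onto $X^\perp$, and $D=\operatorname{diag}(\tau_iX_i)$. Then
$(\nabla_XS)^X=\lambda(X)\,\mathrm{Id}+D^X$. Since $SD=DS$, condition
(\ref{P}) becomes
\[
0=[S^X,D^X]Y=g(SX,Y)\,\pi DX-g(DX,Y)\,\pi SX\qquad(Y\perp X).
\]
So $X,SX,DX$ are linearly dependent. Their minor with rows $i,j,k$ is, up to
sign,
\[
X_iX_jX_k\bigl(\tau_i(s_j-s_k)X_i+\tau_j(s_k-s_i)X_j+\tau_k(s_i-s_j)X_k\bigr).
\]
It vanishes for all $X$, so $\tau_i(s_j-s_k)=0$ for distinct $i,j,k$. If, say,
$\tau_1\ne0$, this gives $s_2=\dots=s_n\ne s_1$, and then
$\tau_2=\dots=\tau_n=0$. \QED

Let $M$ satisfy (\ref{P}), and let $U$ be the open set where (\ref{Q}) fails.
If $S=ug$ on an open set, then $T=du\otimes g$ is symmetric and hence zero
there. So $S$ is not a multiple of $g$ on an open dense subset $U'$ of $U$.
The union of $U'$ and the interior of $M\setminus U$ is open and dense in $M$,
and we have two cases.

\medskip\noindent
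{\bf The case A: the set $U'$.} By Proposition~\ref{alg}, locally
$S=ug+v\,\xi\otimes\xi$ with $v\ne0$. The eigenvalue $u+v$ is simple, so
$u,v,\xi$ are smooth. For any $X$, and for $Y,Z\perp\xi$, differentiation
gives
\begin{gather*}
T(X,Y,Z)=X(u)g(Y,Z),\qquad T(X,Y,\xi)=v\,g(\nabla_X\xi,Y),\\
T(X,\xi,\xi)=X(u+v).
\end{gather*}
Compare this with (\ref{T}). If $Y$ is a unit vector orthogonal to $\xi$ and
$Z$, then $\lambda(Z)=T(Y,Y,Z)=0$. It follows that $Z(u)=Z(v)=0$ for
$Z\perp\xi$, that $\lambda(\xi)=\xi(u)$, and that
\[
v\,\nabla\xi=\xi(u)\,(g-\xi\otimes\xi).
\]
So $\xi$ is closed. Locally $\xi=dt$, the functions $u,v$ depend only on $t$,
and $\nabla dt=(f'/f)(g-dt^2)$, where $f(t)>0$ solves $f'/f=u'/v$. Following
the flow of $\xi$, we get $g=dt^2+f(t)^2h$. By (\ref{curv}) and the Gauss
equation, each level set of $t$ has constant curvature $2u+(f'/f)^2$. This is
III$_1$).

\medskip\noindent
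{\bf The case B: $\cQ$-spaces.} Let $V$ be a Lorentzian vector space of
dimension $n+2$ and $\Phi$ a self-adjoint operator on $V$. Put
\[
M_\Phi=\{\psi\in V:\ \la\psi,\psi\ra=0,\ \la\Phi\psi,\psi\ra=1\}.
\]
At each $\psi\in M_\Phi$ the vectors $\psi$ and $\eta=\Phi\psi$ span a
Lorentzian plane. Hence $M_\Phi$ is a Riemannian $n$-manifold with tangent
space $\{\psi,\eta\}^\perp$.

\begin{lem}\label{quadric}
The locally conformally flat $\cQ$-spaces are exactly the manifolds locally
isometric to some $M_\Phi$.
\end{lem}
{\it Proof.} Write $g=e^{2w}|dy|^2=|dy|^2/q$ on a ball in $\R^n$. For a
constant vector field $X$, with subscripts denoting derivatives,
\[
S(X,X)=-w_{XX}+w_X^2-\tfrac12|dw|^2|X|^2,\qquad
\nabla_XX=2w_XX-|X|^2\grad w ,
\]
the norms and the gradient being Euclidean. Modulo cubic forms divisible by
$|X|^2$, we therefore have
\[
T(X,X,X)\equiv-w_{XXX}+6w_Xw_{XX}-4w_X^3=\frac{q_{XXX}}{2q}.
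\]
So (\ref{Q}) is equivalent to the linear condition
\[
q_{ijk}=\delta_{ij}b_k+\delta_{jk}b_i+\delta_{ki}b_j
\quad\mbox{for some functions }b_i .
\]
For $i\ne j$ it gives $\partial_ib_i=q_{iijj}=\partial_jb_j$ and
$\partial_ib_j=q_{iiij}=3\partial_jb_i$. Interchanging $i$ and $j$ shows that
$\partial_jb_i=0$. The common value $a$ of the $\partial_ib_i$ is constant,
because $\partial_ja=\partial_i\partial_jb_i=0$. Thus $b=ay+b^0$ with $b^0$
constant, and the solutions are
\[
q=\tfrac18a|y|^4+\tfrac12|y|^2\,(b^0\cdot y)
+(\mbox{a polynomial of degree}\le2).
\]

Give $V=\R^{n+2}$ the form $v_1^2+\dots+v_n^2-2v_0v_{n+1}$, and let
$\hat y=(1,y,\frac12|y|^2)$. The solutions just found are precisely the
functions $q=\la\Phi\hat y,\hat y\ra$ with $\Phi$ self-adjoint. Since $\hat y$
is null and $\la d\hat y,d\hat y\ra=|dy|^2$, the map $y\mapsto\hat y/\sqrt q$
is an isometry from $|dy|^2/q$ onto an open subset of $M_\Phi$. Every point of
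every $M_\Phi$ lies in such a chart for a suitable basis of $V$. \QED

We next write $\Phi$ in the splitting
$V=\R\psi\oplus\R\eta\oplus T_\psi M_\Phi$. Put $\sigma=-\la\eta,\eta\ra$.
Self-adjointness gives
\begin{equation}\label{Phi}
\Phi\psi=\eta,\qquad \Phi\eta=-\nu\psi-\sigma\eta-\Lambda,\qquad
\Phi X=LX-g(\Lambda,X)\psi ,
\end{equation}
for tangent vectors $X$. Here $\nu$ is a function, $\Lambda$ a tangent vector
field and $L$ a symmetric operator on the tangent space. Expanding the
determinant, we find
\begin{equation}\label{det}
\det(z-\Phi)=\det(z-L)\,
\bigl(z^2+\sigma z+\nu-g((z-L)^{-1}\Lambda,\Lambda)\bigr).
\end{equation}
The second fundamental form $B$ of $M_\Phi$ satisfies
$\la B(X,Y),\psi\ra=-g(X,Y)$ and $\la B(X,Y),\eta\ra=-g(LX,Y)$. Hence
\[
B(X,Y)=-g((L+\sigma)X,Y)\,\psi-g(X,Y)\,\eta .
\]
By the Gauss equation, the sectional curvature of an orthonormal pair is
\begin{equation}\label{sec}
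K(X,Y)=g(LX,X)+g(LY,Y)+\sigma .
\end{equation}
Differentiating $g(LY,Z)=\la\Phi Y,Z\ra$ shows that $g((\nabla_XL)Y,Z)$ equals
$\la\Phi B(X,Y),Z\ra+\la\Phi B(X,Z),Y\ra$. By (\ref{Phi}), this means
\begin{equation}\label{dL}
(\nabla_XL)Y=g(X,Y)\Lambda+g(\Lambda,Y)X .
\end{equation}

Call $\psi\in M_\Phi$ {\em regular} if it is not orthogonal to any real
eigenspace of $\Phi$. There are finitely many eigenspaces, and a hyperplane
meets the sphere of null lines in a nowhere dense set. So the regular points
are open and dense.

\begin{lem}\label{normal}
Near a regular point, the metric of $M_\Phi$ is a model metric.
\end{lem}
{\it Proof.} Let $V_1,\dots,V_r$ be the real eigenspaces of $\Phi$ of
dimension at least $2$. Denote their eigenvalues by $c_k$ and their dimensions
by $d_k+1$. The space $E_k=V_k\cap\psi^\perp$ has dimension $d_k$. It is
orthogonal to $\Phi\psi$, hence tangent. By (\ref{Phi}), the eigenvectors of
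$L$ orthogonal to $\Lambda$ are the tangent eigenvectors of $\Phi$, and by
regularity these are exactly the non-zero vectors in the $E_k$.

Let $E_0$ be the orthogonal complement of $E_1\oplus\dots\oplus E_r$ in the
tangent space, and $m=\dim E_0$. It is $L$-invariant, it contains $\Lambda$,
and it contains no eigenvector of $L$ orthogonal to $\Lambda$. So $L|_{E_0}$
has simple, hence smooth, eigenvalues $x_1,\dots,x_m$. If $e_i$ are
corresponding unit eigenvectors, then $\Lambda=\sum\lambda_ie_i$ with all
$\lambda_i\ne0$.

The polynomial $\Theta(z)=\det(z-\Phi)/\prod_k(z-c_k)^{d_k}$ is monic of
degree $m+2$, has constant coefficients, and vanishes at each $c_k$. Formula
(\ref{det}) becomes
\begin{equation}\label{key}
\frac{\Theta(z)}{p(z)}=z^2+\sigma z+\nu-\sum_{i=1}^m\frac{\lambda_i^2}{z-x_i}.
\end{equation}
Put $P=-4\Theta$. The residue at $x_i$ gives $4\lambda_i^2=P(x_i)/p'(x_i)$; in
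particular $x_i\ne c_k$. By (\ref{dL}),
$dx_i(X)=g((\nabla_XL)e_i,e_i)=2\lambda_ig(e_i,X)$. Hence the $E_0$-part of
$g$ is $\sum dx_i^2/(4\lambda_i^2)$, which is the first sum in (\ref{model}).

For the second sum we use the usual argument for warped products
(cf.~\cite{Hi}). Let $Z$ be a section of $E_k$, $k\ge1$. Differentiating
$LZ=c_kZ$ and using (\ref{dL}), we get $(c_k-L)\nabla_XZ=g(X,Z)\Lambda$. Thus
\begin{equation}\label{H}
\begin{gathered}
\nabla_XZ\equiv g(X,Z)H_k\pmod{E_k},\\
H_k=\sum_i\frac{\lambda_ie_i}{c_k-x_i}=-\tfrac12\grad\log|p(c_k)| .
\end{gathered}
\end{equation}
So $E_k^\perp$ is integrable with totally geodesic leaves, and $E_k$ is
integrable with umbilical leaves of mean curvature vector $H_k$. Let $g_k$ be
the $E_k$-part of $g$ and $Y$ a section of $E_k^\perp$. The flow of $Y$
preserves $E_k^\perp$, and (\ref{H}) gives
\[
(\mathcal L_Yg_k)(Z,Z)=-2g(Y,\nabla_ZZ)=Y(\log|p(c_k)|)\,g_k(Z,Z).
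\]
Therefore $g_k/|p(c_k)|$ descends to a metric $h_k$ on the local leaf space
$N_k$ of $E_k^\perp$. The functions $x_i$ and the projections to the $N_k$
together form a local diffeomorphism, under which $g$ takes the form
(\ref{model}) with $\kappa_k=\operatorname{sign}p(c_k)$.

It remains to find the curvature of $h_k$ when $d_k\ge2$. By the Gauss
equation, (\ref{sec}) and the $z$-derivative of (\ref{key}), a leaf of $E_k$
has curvature
\[
2c_k+\sigma+|H_k|^2=\Bigl(\frac{\Theta}{p}\Bigr)'(c_k)
=\frac{\Theta'(c_k)}{p(c_k)} .
\]
Its metric is $\kappa_kp(c_k)h_k$, so $h_k$ has curvature
$\kappa_k\Theta'(c_k)=K_k$. \QED

Reading the same formulas backwards proves the converse, with no further
curvature computation.

\begin{lem}\label{real}
Every model metric is locally isometric to some $M_\Phi$.
\end{lem}
{\it Proof.} By (\ref{aff}) we may assume that $\Theta=-P/4$ is monic and that
$\kappa_k=\pm1$. Fix a point, with coordinates $x_i$. Define numbers
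$\sigma,\nu,\lambda_i$ by the partial fraction expansion (\ref{key}). The
$\lambda_i$ are real and non-zero, because $P(x_i)/p'(x_i)>0$.

Take a Euclidean space $E=E_0\oplus\dots\oplus E_r$ with summands of
dimensions $m,d_1,\dots,d_r$, and an orthonormal basis $e_i$ of $E_0$. Put
$Le_i=x_ie_i$, $L|_{E_k}=c_k\,\mathrm{Id}$ and $\Lambda=\sum\lambda_ie_i$. Let
$V$ be the orthogonal sum of $E$ and a plane with basis $\psi,\eta$, where
$\la\psi,\psi\ra=0$, $\la\psi,\eta\ra=1$ and $\la\eta,\eta\ra=-\sigma$. Then
(\ref{Phi}) defines a self-adjoint operator $\Phi$, and $\psi\in M_\Phi$.

As before, the eigenvectors of $\Phi$ orthogonal to $\psi$ are the
eigenvectors of $L$ orthogonal to $\Lambda$, that is, the non-zero vectors in
$E_1,\dots,E_r$. Since (\ref{key}) vanishes at $c_k$, the vector
$\eta+(c_k+\sigma)\psi-\sum_i\lambda_ie_i/(c_k-x_i)$ is a further eigenvector
with eigenvalue $c_k$, and it is not orthogonal to $\psi$. So $c_k$ has an
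eigenspace of dimension $d_k+1$, all other eigenspaces are lines, and $\psi$
is regular.

Lemma~\ref{normal} now gives a model metric near $\psi$ with the prescribed
$P,c_k,d_k,\kappa_k$ and with the prescribed values of the $x_i$ at $\psi$. It
is locally isometric to the given one, because spaces of the same dimension
and the same constant curvature are locally isometric. \QED

\noindent{\bf The converse.} By Lemmas~\ref{quadric} and \ref{real}, model
metrics are locally conformally flat $\cQ$-spaces. In any such space
$(\nabla_XS)^X=\lambda(X)\,\mathrm{Id}$ by (\ref{Q}). Hence, in a parallel
frame along a geodesic $\gamma$, the matrix of $S^{\dot\gamma}$ is a constant
matrix plus a scalar function. It is diagonal in a suitable parallel frame, so
the space is a $\cP$-space.

In a warped product III$_1$), a geodesic $\gamma$ lies in a totally geodesic
surface, the product of the interval with a geodesic of $h$. The unit normal
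of $\gamma$ in this surface is parallel. Complete it to a parallel orthonormal
frame of $\dot\gamma^\perp$. The added vectors are orthogonal to $\partial_t$,
so by (\ref{warp}) this frame diagonalizes $S^{\dot\gamma}$.

\medskip\noindent
{\bf The list for $n=4$.} Since $r\le\deg P=m+2$, there are ten types. Six of
them are IV)--IX). The types $(1;3)$ and $(0;3,1)$ belong to III$_1$). The
types $(0;4)$ and $(0;2,2)$ give I) and II), because a quadratic polynomial
has opposite derivatives at its two roots. All the metrics I) and II) arise in
this way, from $P=-4z(z+K)$. This proves Theorem~\ref{main}. \QED

\noindent{\bf The formulas of \cite{IP}.} We normalize $P$ by (\ref{aff}) and
use the letters of \cite{IP}. Each substitution below is reversible.

IV) We may take $P=-2(z^2-b^2)(z+b+A)$, $c_1=-b$ and $c_2=-b-A$, with $A\ne0$.
Write $x_1=\cK$ and $\kappa_1=-c$. The fibre $h_1$ has curvature $\cK_N=cAb$,
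the warping function is given by $f^2=c\cK+\cK_N/A$, and the base is
$d\cK^2/P(\cK)+|\cK+b+A|\,dy_2^2$. Choose any functions $\cK(x)$, $\alpha(x)$
with $\cK'\ne0$. Put $\omega=|\cK+b+A|^{-1/2}$ and
$y_2=\omega y+\int\omega\alpha\,dx$. The base becomes
\[
\beta\gamma\,dx^2+\bigl((\beta y+\alpha)dx+dy\bigr)^2,\qquad
\beta=\frac{-\cK'}{2(\cK+b+A)},\quad\gamma=\frac{\cK'}{\cK^2-b^2}.
\]

V) We may take $c_1=0$, $\kappa_1=-c$ and
$P=-2z\bigl[z((z+C)^2+e)-2\cK_N/c\bigr]$. Write $x_1=\mu$ and $x_2=-D$. The
fibre has curvature $\cK_N$, and $f^2=cD\mu$. Choose any $D(x)$ with $D'\ne0$
and any solution $\mu(x,y)$ of $\mu_y^2=P(\mu)/(\mu+D)$; solutions are
obtained by a quadrature. The base becomes
\[
E\,(\mu+D)\,dx^2+\Bigl(\frac{\mu_x}{\mu_y}dx+dy\Bigr)^2,\qquad
E=\frac{D'^2}{2D^2\bigl((D-C)^2+e+\frac{2\cK_N}{cD}\bigr)} .
\]

In these two cases the base is totally geodesic, so (\ref{sec}) gives its
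Gauss curvature. By (\ref{key}), $\sigma$ is $\sum x_i$ minus the sum of the
roots of $P$. The leading coefficient $-2$, in place of $-4$, contributes a
factor $\frac12$ through (\ref{aff}). The result is $\cK$ in IV) and
$\mu-D+C$ in V), as stated in \cite{IP}.

VI) Take $P=-4\prod_k(z-c_k)$. As $P(x_1)>0$, some root exceeds $x_1$. So we
may assume that $(c_1,c_2,c_3)=(0,a,b)$ and $x_1=-\phi^2$, where $a,b$ are
distinct and non-zero. With $t$ the arc length along the $x_1$-axis,
\begin{gather*}
g=dt^2+\phi^2dy_1^2+|\phi^2+a|\,dy_2^2+|\phi^2+b|\,dy_3^2,\\
\phi'^2=(\phi^2+a)(\phi^2+b).
\end{gather*}

VII)--IX) These are (\ref{model}) as it stands, with $c_1=0$ in VIII) and
$(c_1,c_2)=(b,0)$ in IX).

\section{Proof of Theorem \ref{second}}

We have shown that locally conformally flat $\cQ$-spaces are $\cP$-spaces, and
that I), II) and IV)--IX), being model metrics, are $\cQ$-spaces. It remains
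to decide when a metric III$_1$) satisfies (\ref{Q}). From (\ref{warp}) we get
$u'=vf'/f$. Together with $\nabla dt=(f'/f)(g-dt^2)$, this gives
\[
T=du\odot g+(v-2u)'\,dt\otimes dt\otimes dt .
\]
So (\ref{Q}) holds exactly when $v-2u$ is constant. With $F=1/f$, formula
(\ref{warp}) gives $v-2u=F''/F-2KF^2$, which yields III$_2$). \QED

We finish with the Remarks. Remark~2 holds because $n=4$ was used only to
enumerate the types. Parts a), c) and d) of Remark~1 are the differences
between the formulas obtained above and those printed in \cite{IP}.

For part b), the metric (\ref{jac}) of modulus $k$ is VI) with
$\phi=k\operatorname{sn}t$, $a=-k^2$ and $b=-1$, after rescaling the
coordinates $y_j$. By (\ref{curv}) and (\ref{sec}), $S=L+\frac12\sigma g$, and
$\sigma-\sum x_i$ is constant. Hence the Ricci eigenvalues of a model metric
have the same order and multiplicities as those of $L$, and exactly $m$ of
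them are functionally independent. For (\ref{jac}) they are distinct and
$m=1$, which excludes every case but VI). In VI) the eigenvalues of $L$ are
$-\phi^2,0,a,b$, and the first belongs to the direction of $\grad s$. It is
the smallest one if $a,b>0$, whereas for (\ref{jac}) it is the second largest.
So (\ref{jac}) is not locally isometric to a metric VI) with positive
constants.

\end{document}
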